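\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,enumerate}
\usepackage[round]{natbib}

\newcommand{\pb}{\bm{p}}
\newcommand{\offers}{\bm{\sigma}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A Short Proof of Convergence in Sparse Trading Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lock et al.\ introduced a dynamic in which the agents of a trading network negotiate by best responding to their neighbors' offers. Their main theorem says that it almost surely reaches equilibrium in every forest, in every $2$-sparse market of fully substitutable agents, and, subject to a conjecture about two agents, in every market of fully substitutable agents. We give a short, self-contained proof. One induction proves the first two statements from two facts: the offers on a trade that both parties keep revising drift in one direction, and under substitutability a change to a single offer causes changes only in the same direction. The argument transforms no valuations, examines no patterns of cycling, and works for any tie-breaking rule. The third statement holds because the conjecture is false, as Finster et al.\ have shown; we verify a small counterexample in full.
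\end{abstract}

\section{Introduction}

When a market has no auctioneer, its prices have to be found by bargaining. Each participant sees only what her own trading partners propose, and her answer to one partner may upset her dealings with another. It is not clear that such a process ever comes to an end.

The trading networks of \citet{hatfield2013} are a natural setting for this question, as they let an agent buy along some links and sell along others. Full substitutability, which extends the condition of \citet{kelso1982}, ensures that these networks have competitive equilibria. \citet{lock2025} proposed a bargaining dynamic for them in which randomly chosen agents revise their offers. They showed that it converges on forests for arbitrary preferences, and on $2$-sparse networks for fully substitutable preferences. Their proof has two parts. The first treats two agents with at most two trades, by excluding the patterns of acceptance and rejection that a cycle could contain. The second reduces larger markets to this case, by restricting and merging valuations with the help of closure theorems for full substitutability \citep{hatfield2019}.

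The closest later work is by \citet{finster2026}. They prove convergence for $3$-sparse markets of fully substitutable agents under a specific lexicographic tie-breaking rule. The first version of their paper uses the geometry of demand. The revised version (Proposition~5.2) tracks the number of offers that agents wish to change, and combines induction across a cut with an extremal argument that follows two such disagreements along parallel trades. It also shows that two fully substitutable agents with four trades can cycle, which refutes the conjecture of \citeauthor{lock2025} Their convergence result covers more networks than ours, but it does not include forests with arbitrary preferences.

\paragraph{Main Contributions.}
We prove the main theorem of \citet{lock2025}, stated here as Theorem~\ref{thm:main}, directly from the definitions. We keep their plan of cutting the network and letting the two sides negotiate in turn. The new step is to watch a single trade of the cut. Its offers cannot change in every round, since they would then drift without bound. So in some round at most $m-1$ offers change across a cut of size $m$. For $m=1$, the negotiation is over. For $m=2$, at most one offer has changed, and monotonicity of best responses finishes the proof.

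This step replaces both the two-agent case analysis and the reduction of \citet{lock2025}. It also makes the counting and extremal arguments of \citet{finster2026} unnecessary for this theorem. All we use about preferences is that offers stay bounded and, for $m=2$, that best responses are monotone.

The remaining ingredients are known. Boundedness and the drift of offers in a market with one trade appear in \citet{lock2025}. Monotone iteration of best responses goes back to \citet{topkis1979} and \citet{vives1990}, and substitutability is a standard source of monotonicity in matching \citep{kelso1982,ostrovsky2008}. Deducing almost sure convergence from the existence of terminating paths is the usual weak acyclicity argument \citep{young1993}.

Section~\ref{sec:model} recalls the model, Section~\ref{sec:theory} states the results, and Section~\ref{sec:discussion} discusses their scope. The appendix contains the complete proofs, which rely on no outside results.

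\section{Model}
\label{sec:model}

We work in the model of \citet{lock2025}. There is a finite set $I$ of agents and a finite set $\Omega$ of trades. A trade $\omega$ joins a buyer $b(\omega)$ to a different agent, its seller $s(\omega)$. The trades are thus the edges of a multigraph on $I$. We write $\Omega_i$ for the trades of agent $i$, and set $\chi^i_\omega=1$ if she buys $\omega$ and $\chi^i_\omega=-1$ if she sells it.

\subsection{Preferences}

Agent $i$ has a valuation $v^i\colon 2^{\Omega_i}\to\Z$ with $v^i(\emptyset)=0$. At prices $\pb\in\Z^{\Omega_i}$, her \emph{demand} $D^i(\pb)$ is a bundle $\Psi\subseteq\Omega_i$ that maximizes
\[
v^i(\Psi)-\sum_{\omega\in\Psi}\chi^i_\omega p_\omega .
\]
A fixed tie-breaking rule, which is part of the description of the agent, makes $D^i(\pb)$ a single bundle.

\begin{definition}
\label{def:fs}
Agent $i$ is \emph{fully substitutable} (FS) if the following hold for all $\pb,\pb'\in\Z^{\Omega_i}$.
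\begin{enumerate}[(i)]
\item Suppose $\pb'$ arises from $\pb$ by lowering prices of buying trades only. Then every selling trade in $D^i(\pb)$ lies in $D^i(\pb')$, and every buying trade in $D^i(\pb')$ whose price is unchanged lies in $D^i(\pb)$.
\item Suppose $\pb'$ arises from $\pb$ by raising prices of selling trades only. Then every buying trade in $D^i(\pb)$ lies in $D^i(\pb')$, and every selling trade in $D^i(\pb')$ whose price is unchanged lies in $D^i(\pb)$.
\end{enumerate}
An \emph{FSM} is a market in which all agents are FS.
\end{definition}

\subsection{Market Dynamic}

Agent $i$ posts an integer offer $\sigma^i_\omega$ on each $\omega\in\Omega_i$. The prices $\pb$ \emph{facing} her are the offers posted on these trades by the other parties. Given the profile $\offers$ of all offers, her \emph{best response} is to replace her offers $\offers^i$ by $R^i(\offers)$, where%
\footnote{Like \citet{lock2025}, we take the step size to be $1$. With step size $\varepsilon$, the offers on a trade stay in one residue class modulo $\varepsilon$ after the first response on it, and the same argument applies in steps of $\varepsilon$.}
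\begin{equation}
\label{eq:br}
R^i_\omega(\offers)=
\begin{cases}
p_\omega & \text{if } \omega\in D^i(\pb),\\
p_\omega-\chi^i_\omega & \text{otherwise.}
\end{cases}
\end{equation}

The dynamic starts from arbitrary offers and keeps a set $U$ of \emph{unsatisfied} agents, initially $I$. In each step, a uniformly random member of $U$ best responds and leaves $U$, and every agent who now faces a changed offer joins $U$. The market \emph{converges to equilibrium} if $U$ eventually becomes empty.

We say that agent $i$ is \emph{at rest} if $\offers^i=R^i(\offers)$. Since $R^i$ depends only on the prices facing $i$, she is at rest after she best responds, and stays so while those prices are unchanged. In particular, every agent outside $U$ is at rest.

\section{Reaching Equilibrium}
\label{sec:theory}

We begin with two agents. \citet{lock2025} expected substitutability to suffice for convergence in this case.

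\begin{conjecture}[\citealp{lock2025}]
\label{conj}
Every FSM with two agents converges to equilibrium, however many trades it has.
\end{conjecture}

\citet{finster2026} showed that this fails with four trades. To keep the paper self-contained, we give an instance that is easy to check by hand.

\begin{example}
\label{ex:cycle}
A buyer and a seller share trades $\omega_1,\dots,\omega_4$. Each of them divides the trades into two pairs, and values a bundle by adding the following values over her pairs.
\begin{center}
\begin{tabular}{llcccc}
\toprule
agent & pair & neither & first only & second only & both\\
\midrule
buyer  & $(\omega_1,\omega_2)$ & $0$ & $10$ & $10$ & $10$\\
buyer  & $(\omega_3,\omega_4)$ & $0$ & $10$ & $10$ & $10$\\
seller & $(\omega_2,\omega_3)$ & $0$ & $0$  & $0$  & $-10$\\
seller & $(\omega_1,\omega_4)$ & $0$ & $-1$ & $0$  & $-11$\\
\bottomrule
\end{tabular}
\end{center}
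Both break ties lexicographically, in favor of the bundle $\Psi$ with the least $\sum_{\omega_k\in\Psi}2^k$. Both are FS, and their best responses cycle as follows (see Appendix~\ref{app:example}).
\begin{center}
\begin{tabular}{cccccc}
\toprule
 & seller & buyer & seller & buyer & seller\\
\midrule
$\omega_1$ & $5$ & $5$ & $6$ & $5$ & $5$\\
$\omega_2$ & $5$ & $4$ & $5$ & $5$ & $5$\\
$\omega_3$ & $6$ & $5$ & $5$ & $5$ & $6$\\
$\omega_4$ & $5$ & $5$ & $5$ & $4$ & $5$\\
\midrule
demand & & $\{\omega_1,\omega_4\}$ & $\{\omega_3,\omega_4\}$ & $\{\omega_2,\omega_3\}$ & $\{\omega_1,\omega_2\}$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

In this cycle, each response raises one offer and lowers another, while no trade is revised by both agents in succession for long. Small cuts leave no room for such behavior.

\begin{definition}
A market is \emph{$m$-sparse} if every set $J$ of two or more agents can be split into two non-empty parts with at most $m$ trades between them.
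\end{definition}

The $1$-sparse markets are the forests. Call offers \emph{reachable} if some sequence of best responses produces them from the initial offers. To \emph{settle} a set $J\subseteq I$ is to perform finitely many best responses, all by members of $J$, after which every member of $J$ is at rest.

\begin{proposition}
\label{prop:settle}
In a $1$-sparse market, and in a $2$-sparse FSM, every set of agents can be settled from any reachable offers.
\end{proposition}

The proof is by induction on the set. We split it along a small cut and settle the two parts alternately. After each round, the two offers on a crossing trade differ by $0$ or $1$. If this trade were revised in every round, one party would always close the gap and the other would always reopen it, so both offers would move in one direction forever. Hence some round changes at most one crossing offer, and in a forest some round changes none. If none changes, both parts are at rest. If one changes, all further revisions follow its direction, so they must stop.

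Applied to the set of all agents, Proposition~\ref{prop:settle} gives a way for the dynamic to terminate from every state. Together with Example~\ref{ex:cycle}, this yields the theorem.

\begin{theorem}[\citealp{lock2025}]
\label{thm:main}
From any initial offers, the dynamic almost surely converges to equilibrium
\begin{enumerate}[(i)]
\item in every $1$-sparse market, whether or not its agents are FS;
\item in every $2$-sparse FSM;
\item in every FSM, provided that Conjecture~\ref{conj} is true.
\end{enumerate}
\end{theorem}

Part (iii) is true because its hypothesis is false. Example~\ref{ex:cycle} also shows that its conclusion fails, so it has no unconditional form.

\section{Discussion and Conclusion}
\label{sec:discussion}

The proof gives slightly more than the theorem. First, in a $2$-sparse market only the agents who lie on cycles need to be FS, where two parallel trades count as a cycle. Indeed, if we always split along a minimum cut, we use substitutability only for sets that induce a $2$-edge-connected graph. Second, let $V$ bound the absolute values of all valuations and initial offers. In an FSM with two agents and two trades, both the drift and the monotone phase last $O(V)$ steps. This improves the bound $O(V^2)$ of \citet{lock2025} to $O(V)$.

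We never treat a settled group as one merged agent, and in fact the two can behave differently. Suppose a producer with zero cost sells $\omega$ to an intermediary, who can sell $\varphi$ to an outside buyer offering $1$. The intermediary values $\{\varphi\}$ at $-10$ and every other bundle at $0$, and both agents choose $\emptyset$ in a tie. They are at rest when the producer asks $1$ for $\omega$, and the intermediary bids $0$ for $\omega$ and asks $2$ for $\varphi$. Yet the merged agent strictly prefers to sell $\varphi$ at price $1$. So the merging lemma in the appendix of \citet{lock2025} does not hold as stated. Our proof shows that their theorem is unaffected.

That lemma served to prove that all $m$-sparse FSMs converge if and only if all two-agent FSMs with $m$ trades do. For $m\le2$, both sides are true by Theorem~\ref{thm:main}. For $m\ge4$, both are false by Example~\ref{ex:cycle}, padded with trades of zero value. For $m=3$, both are true by \citet{finster2026} under their tie-breaking rule. This last case is not part of Theorem~\ref{thm:main}, and our argument does not reach it, because the two crossing offers that may still change can move in opposite directions.

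\appendix

\section{Proofs of Convergence}

Vectors are compared coordinatewise, and $V$ bounds the absolute values of all valuations and initial offers.

\subsection{Best responses}

\begin{lemma}
\label{lem:bounded}
All reachable buying offers lie in $[-2V-1,\,2V]$, and all reachable selling offers lie in $[-2V,\,2V+1]$.
\end{lemma}

\begin{proof}
The bounds hold initially. Suppose a buyer responds to a price $p_\omega\in[-2V,2V+1]$. She offers $p_\omega-1$, or she demands $\omega$ and offers $p_\omega$. In the second case $p_\omega\le2V$, since dropping $\omega$ would cost her at most $2V$ in value. Either way her offer is in range. The case of a seller is symmetric.
\end{proof}

\begin{lemma}
\label{lem:monotone}
If agent $i$ is FS, then $R^i$ is nondecreasing in the prices facing her.
\end{lemma}

\begin{proof}
It suffices to raise one price $p_\varphi$ by $1$. By \eqref{eq:br}, her offer on $\varphi$ is one of two consecutive integers. Both go up by $1$, so this offer does not fall. Her offer on another trade $\omega$ falls only if she buys $\omega$ and stops demanding it, or sells $\omega$ and starts demanding it. If she sells $\varphi$, Definition~\ref{def:fs}(ii) excludes both events. If she buys $\varphi$, Definition~\ref{def:fs}(i) excludes both, with the raised prices in the role of $\pb$.
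\end{proof}

\subsection{Sparse markets}

\begin{proof}[Proof of Proposition~\ref{prop:settle}]
Let $m\in\{1,2\}$ be the sparsity, so that all agents are FS if $m=2$. We settle $J\subseteq I$ by induction on $|J|$. For $|J|\le1$, at most one best response is needed. Otherwise, split $J$ into non-empty parts $J^1$ and $J^2$ joined by a set $C$ of at most $m$ trades. Using the induction hypothesis, settle $J^1,J^2,J^1,J^2,\dots$ in rounds $1,2,3,4,\dots$. In each round, call the part being settled \emph{active} and the other part \emph{idle}. We say that a round \emph{changes} an offer if its values at the start and the end of the round differ.

\medskip\noindent\emph{Step 1: some round $t\ge2$ changes at most $m-1$ offers on $C$.}
A round changes at most one offer on each trade of $C$, namely that of the active party. So if the claim fails, there is a trade $\omega\in C$ on which every round $t\ge2$ changes exactly one offer, the buyer's and the seller's in turn. At the end of each round one party to $\omega$ is at rest, so by \eqref{eq:br} the gap $\sigma^{s(\omega)}_\omega-\sigma^{b(\omega)}_\omega$ is $0$ or $1$. The gap therefore alternates between these values, and the same party closes it each time. If the buyer closes it, then every round raises an offer on $\omega$ by $1$. If the seller closes it, then every round lowers an offer on $\omega$ by $1$. Both cases contradict Lemma~\ref{lem:bounded}.

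\medskip\noindent\emph{Step 2: stop after this round, and finish monotonically.}
The active agents are now at rest. The idle agents were at rest after round $t-1$. Their own offers have not changed since, and of the offers facing them, only those on $C$ can have changed. If none has, then $J$ is settled. This completes the proof for $m=1$.

Otherwise $m=2$ and exactly one offer on $C$ has changed. Suppose it has risen; if it has fallen, reverse all inequalities below. By Lemma~\ref{lem:monotone}, the current offers satisfy
\begin{equation}
\label{eq:up}
\offers^i\le R^i(\offers)\qquad\text{for all } i\in J.
\end{equation}
While some agent of $J$ is not at rest, let her best respond. By \eqref{eq:up}, she raises at least one offer and lowers none. Afterwards \eqref{eq:up} still holds: with equality for her, and by Lemma~\ref{lem:monotone} for the others. By Lemma~\ref{lem:bounded}, offers can rise only finitely often, so this process settles $J$.
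\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i) and (ii), take any state $(U,\offers)$ that the dynamic can reach. Settle $I$ by Proposition~\ref{prop:settle}, omitting responses by agents who are already at rest. Each remaining response is by an agent who is unsatisfied at that moment, so the dynamic can follow this sequence. Then let each agent still in $U$ respond once. This changes no offer and empties $U$.

By Lemma~\ref{lem:bounded} there are finitely many states. Hence there is an $L$ such that, from each of them, the dynamic terminates within $L$ steps with probability at least $|I|^{-L}$. It survives $kL$ steps with probability at most $(1-|I|^{-L})^k$, which tends to $0$.

For (iii), Example~\ref{ex:cycle} shows that Conjecture~\ref{conj} is false.
\end{proof}

\section{Details of the Cycling Market}
\label{app:example}

We verify Example~\ref{ex:cycle}. Subtract $2^k/100$ from the utility of every bundle containing $\omega_k$, for each $k$. These amounts sum to less than $1$, so at integer prices the demanded bundle becomes the unique maximizer. Utility is additive over an agent's two pairs, so she chooses from each pair separately.

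If the two trades of a pair have utilities $x$ and $y$ on their own, then together they have utility $x+y-10$. The trade with utility $x$ is thus demanded exactly when
\[
x>\max\{0,y\}-\max\{0,y-10\}.
\]
The right-hand side is nondecreasing in $y$. So making other trades less attractive never removes a trade from demand. For an agent who only buys or only sells, this is Definition~\ref{def:fs}, and so both agents are FS.

Before the perturbation, the single trades $\omega_1,\dots,\omega_4$ have the following utilities in the four successive responses:
\[
(5,5,4,5),\qquad(4,4,5,5),\qquad(4,5,5,5),\qquad(4,5,5,4).
\]
Each agent therefore takes exactly the better trade of each of her pairs, and the one with the lower index in a tie. This gives the demands in the table, and \eqref{eq:br} gives the offers.

Start the dynamic with buying offers $(5,5,5,4)$ and selling offers $(5,5,6,5)$. If the seller is drawn first, she changes nothing and the buyer moves next. From the buyer's first move on, the agents follow the table, and every response changes an offer. So the dynamic never terminates. \qed

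\end{document}
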